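# Using the edges of the iron line echo to determine a black hole metric without a coronal model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of the iron Kα line to a coronal flare can be used to test the Kerr metric. Previous studies fit a few deformation parameters numerically, with a prescribed corona and emissivity. We prove that, for exact data, neither prescription is needed. Our observable is the latest time at which line photons of a given energy arrive. This defines a red and a blue edge of the 2-dimensional transfer function. The disk emission is arbitrary, and the illumination is only required to end on a regular axisymmetric front. The edges give the mass, the inclination and the spin in closed form, independently of the deformation parameters. One flare determines the whole infinite sequence of Johannsen-Psaltis parameters, or all multipole moments of a reflection-symmetric vacuum spacetime. Two distinct flares determine all the free functions of the Cardoso-Pani-Rico and Johannsen metrics. These results hold at every spin and at every inclination strictly between face-on and edge-on. With the same freedom in the emission, the time-integrated line measures only two numbers.

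## 1. Introduction

General relativity predicts that an isolated, uncharged black hole (BH) is described by the Kerr metric, which depends only on the mass $M$ and the spin parameter $a_*=a/M$ [1]. The usual way to check this prediction is to embed the Kerr solution in a larger family and measure the additional parameters. Common choices are the Johannsen-Psaltis (JP) [2], Cardoso-Pani-Rico (CPR) [3] and Johannsen [4] metrics, each with infinitely many deformation parameters. The iron line reflected by an accretion disk is one of the main probes of these parameters [5].

The line responds to a coronal flare with a delay that depends on the photon energy [6–8]. Jiang, Bambi and Steiner [9] studied whether this response, the 2-dimensional (2D) transfer function, improves the test. They simulated a lamppost corona, a power-law emissivity and one JP parameter $\epsilon_3$. With $10^5$ photons, the constraint was an order of magnitude tighter than that from the time-integrated line. They later treated two CPR parameters, including one that the integrated line hardly constrains [10]. Other non-Kerr calculations can be found in Refs. [11–13].

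These studies are numerical and adopt a model of the corona. The need to know the coronal geometry has been identified as a major obstacle to the method [14], and a recent analysis of observed lags could not distinguish an extended corona from a low lamppost [15]. It is therefore important to know whether a change of the corona can imitate a change of the metric. A second question is whether the parameters remain measurable when all of them are free.

In this paper we answer both questions for exact data. We use only the boundary of the region occupied by the transfer function, which does not depend on the brightness of the disk. The corona enters this boundary through one unknown function of the radius. The red and blue edges must share that function, and this overdetermination is enough to fix the metric within the families above.

Several ingredients come from earlier work. Stella [6] identified the two features that drift from the line wings to the center, located them on the disk in the weak-field limit, and proposed them as a mass diagnostic (see also [7]). The gravitational redshift has been used to separate mass from inclination in optical lines [16]. Emissivity-independent features of the integrated line are studied in Ref. [17]. Recovering a metric order by order from an expansion at large radii is Ryan's strategy for gravitational-wave inspirals [18]. To our knowledge, the elimination of the corona, the spin formula and the uniqueness theorems below are new.

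Section 2 defines the model and the edges. Section 3 computes how the edges change with the metric. Section 4 contains the main theorems and an example. Section 5 discusses their scope, and Section 6 summarizes them. We set $G_{\rm N}=c=1$, and afterwards use the letter $c$ for $\cos\phi$.

## 2. Iron line reverberation

### 2.1 The corona-disk model with an unspecified corona

We consider stationary, axisymmetric metrics that are invariant under $(t,\phi)\to(-t,-\phi)$ and under reflection in the equatorial plane. Let $\mathbf r$ be the Cartesian position built from $(r,\theta,\phi)$, and put $u=1/r$ and $\mathbf e=\mathbf r/r$. We assume that the Cartesian components of the metric are smooth in $(u,\mathbf e)$ up to $u=0$, and that

$$ds^2=-\Big(1-\frac{2M}{r}\Big)dt^2+\Big(1+\frac{2M}{r}\Big)dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2)+O(u^2),\tag{1}$$

with $M>0$. Remainders in a line element refer to Cartesian components. The spin is defined by $g_{t\phi}=-2a_*M^2/r+O(u^2)$ on the equator. Throughout, $O(u^m)$ means $u^m$ times a function that is smooth up to $u=0$ in all variables present, and likewise for other small quantities. Remainders may therefore be differentiated.

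The disk is thin and equatorial, extends to infinity, and follows circular geodesics with angular velocity $\Omega>0$. Its 4-velocity is $U\partial_t+W\partial_\phi$, with $W=\Omega U$. Its inner edge can be anywhere. The observer lies in the direction $\mathbf o=(\sin i,0,\cos i)$, with $0<i<\pi/2$. We keep only the direct image of the disk, and assume that the arrival times from any bounded part of it are bounded.

Let $T(r)$ be the last time at which the ring of radius $r$ shines in response to a flare. We call $T$ the *front*. Our only assumption on the corona is that $T$ does not depend on $\phi$ and that, at large radii,

$$T(r)=r+2M\ln r+\hat T(u),\tag{2}$$

where $\hat T$ is an unknown function, smooth up to $u=0$. Lemma 1 shows that this is the regular behavior of an outgoing wavefront. The brightness may depend arbitrarily on position, time and direction, provided that emission reaches the observer from arbitrarily close to every point of the front.

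Let $S(\mathbf r)$ be the travel time to the observer, up to a constant. A photon of unit energy that reaches the observer has spatial momentum $\mathbf p=-\nabla S$. The last photon from the point $(r,\phi)$ thus has arrival time and redshift

$$t(r,\phi)=T+S,\qquad z(r,\phi)=\frac{E_{\rm em}}{E_{\rm obs}}-1=U-1+W\,\partial_\phi S.\tag{3}$$

Our observable is the upper boundary of the support of the transfer function,

$$\Theta(z)=\max\{\,t(r,\phi):\ z(r,\phi)=z\,\}.\tag{4}$$

Its branches at small $z>0$ and $z<0$ are the *red* and *blue edges*, labeled $+$ and $-$. A *model* consists of a metric, an inclination, and a front for each flare. The zero of time is part of $\hat T$ and need not be known.

### 2.2 Light propagation at large radii

Write $s=\sin i$ and $y=\mathbf o\cdot\mathbf e$, and fix $s'$ with $s<s'<1$. On the disk, $y=s\cos\phi>-s'$.

**Lemma 1.** *(a) Suppose that the last photons of the flare form a smooth axisymmetric wavefront, such as the light cone of a lamppost. Suppose also that the map from its rays to their asymptotic directions is a local diffeomorphism at the rays that escape parallel to the disk. Then (2) holds.*

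*(b) For large $r$ and $y\ge -s'$,*

$$S=-ry-2M\ln r+\hat S(u,\mathbf e),\tag{5}$$

*with $\hat S$ smooth up to $u=0$.*

*Proof.* By (1), the photon Hamiltonian $H=-p_t$ is

$$H=|\mathbf p|-Mu\big(|\mathbf p|+p_r^2/|\mathbf p|\big)+O(u^2).$$

Take an outgoing ray with $H=1$ and put $\boldsymbol\ell=\mathbf r\times\mathbf p$. Then $\mathbf p=p_r\mathbf e+u\,\boldsymbol\ell\times\mathbf e$, where $p_r$ is smooth in $(u,\mathbf e,\boldsymbol\ell)$. The displayed terms of $H$ are rotationally invariant, so Hamilton's equations give

$$\frac{dr}{dt}=1-2Mu+O(u^2),\qquad \frac{d\mathbf e}{dt}=O(u^2),\qquad \frac{d\boldsymbol\ell}{dt}=O(u^2).$$

Since $du/dt=-u^2\,dr/dt$, the quantities $\mathbf e$, $\boldsymbol\ell$ and $t-r-2M\ln r$ obey differential equations in $u$ that are smooth up to $u=0$. They therefore depend smoothly on $u$ and on the initial data. In case (a), the inverse function theorem then makes $t-r-2M\ln r$ a smooth function of $(u,\mathbf e)$. This is (2).

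For (b), measure lengths in units of the emission radius $1/\varepsilon$. The rescaled Hamiltonian is smooth in $\varepsilon\ge0$ and is flat at $\varepsilon=0$. Launch a ray from the unit vector $\mathbf e$ in a direction close to $\mathbf o$. At $\varepsilon=0$ it is straight and stays away from the origin, because $y\ge-s'$. Follow it for a fixed time until it is outgoing, and then apply the previous paragraph. Its asymptotic direction is smooth in $\varepsilon$, $\mathbf e$ and the initial direction, and equals the initial direction at $\varepsilon=0$.

By the implicit function theorem, the momentum $-\nabla S$ of the ray that reaches $\mathbf o$ is smooth in $(u,\mathbf e)$ and equals $\mathbf o$ at $u=0$. Integration gives $S=-ry+\lambda\ln r+\hat S$ with $\hat S$ smooth. Equality of mixed partial derivatives makes $\lambda$ independent of $\mathbf e$. The equation $H(\mathbf r,-\nabla S)=1$ at $\mathbf e=\mathbf o$ gives $\lambda=-2M$. ∎

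We fix the constant in $S$ by $\hat S(0,\mathbf o)=0$.

### 2.3 The edges of the 2D transfer function

Put $x=\sqrt{M/r}$, $c=\cos\phi$ and $\sigma=\sin\phi$. Circular geodesics satisfy

$$g_{tt}'+2g_{t\phi}'\Omega+g_{\phi\phi}'\Omega^2=0,\qquad U^{-2}=-g_{tt}-2g_{t\phi}\Omega-g_{\phi\phi}\Omega^2,\tag{6}$$

where primes are radial derivatives. Hence $M\Omega=x^3[1+O(x^2)]$ and $U=1+\frac32x^2+O(x^4)$. The logarithms in (2) and (5) cancel, and (3) becomes

$$t=\frac{M}{x^2}\big[1-sc+O(x^2)\big],\qquad z=x\big[s\sigma+\tfrac32x+O(x^2)\big].\tag{7}$$

Define

$$\rho=\sqrt{1+3s^2}\in(1,2),\qquad c_0=-\frac{s}{1+\rho},\qquad \sigma_0=\sqrt{1-c_0^2}.$$

The azimuths $\pm\phi_0$ with $\cos\phi_0=c_0$ and $\sin\phi_0=\sigma_0$ are those found by Stella [6,7].

**Lemma 2.** *For small $z\ne0$, the maximum in (4) is attained at a single point. That point has $\phi=\pm\phi_0+O(z)$ and $x=|z|/(s\sigma_0)+O(z^2)$. On each side, $z^2\Theta$ is smooth up to $z=0$. Its Taylor series $\sum_jC_j^\pm z^j$ has*

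$$C_0^\pm=C_0=\tfrac{2}{27}M(\rho-1)(\rho+2)^2,\qquad C_1^\pm=C_1=M(\rho+2).\tag{8}$$

*If the metric is static and spherically symmetric, then $C_j^+=C_j^-$ for all $j$.*

*Proof.* By (7), $Q=z^2t$ is smooth in $(x,\phi)$, and $Q(0,\phi)=Ms^2(1-c^2)(1-sc)$. The derivative of this expression with respect to $c$ vanishes when $s+2c-3sc^2=0$. The only root in $[-1,1]$ is $c_0$, and it is simple. So $Q(0,\phi)$ has exactly two global maxima, at $\pm\phi_0$, and both are nondegenerate.

Fix a small $x_1>0$. Points with $x\ge x_1$ have bounded $t$, so their $Q$ tends to zero with $z$. Among the remaining points, only those near $\pm\phi_0$ can compete for the maximum. There $z$ has the sign of $\sigma$, and (7) can be solved smoothly for $x=z/(s\sigma)+O(z^2)$. This gives

$$Q=M(1-sc)(s^2\sigma^2+3z)+O(z^2).$$

A nondegenerate maximum depends smoothly on parameters. Equation (8) follows from $1-sc_0=(\rho+2)/3$ and $s^2\sigma_0^2=2(\rho-1)(\rho+2)/9$.

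In the static spherical case, $t$ is even in $\phi$ and in $x$, $U$ is even in $x$, and $W$ is odd in $x$. Both $t$ and $z$ are then invariant under $(x,\phi)\to(-x,-\phi)$. The blue branch of $z^2\Theta$ is thus the smooth continuation of the red one to $x<0$. ∎

The proof uses only the form (7). It therefore also applies to linear interpolations between models with the same $M$ and $i$, with smooth dependence on the interpolation parameters.

## 3. The edges for non-Kerr backgrounds

### 3.1 Families of metrics

Let $\delta$ denote the difference between two models with the same mass. Suppose that, for some integer $n\ge1$,

$$\delta(ds^2)=b\,x^{2n}dr^2+O(u^{n+1}).\tag{9}$$

Define $\mu$ and $\nu$ by the equatorial values

$$\delta g_{tt}=2\mu\,x^{2n+2}+O(u^{n+2}),\qquad \delta g_{t\phi}=-2\nu M x^{2n}+O(u^{n+1}).\tag{10}$$

For $n=1$, Eq. (9) always holds, with $b=0$ and $\nu=\delta a_*$. We say that the metrics *separate at order $n$* if (9) holds and $(\mu,\nu,b)\neq(0,0,0)$.

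We consider three families. All series are assumed to converge at large $r$. As usual, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$.

*The CPR and JP metrics* [2,3]. With $A=(1-2Mr/\Sigma)(1+h^t)$ and $B=\sqrt{(1+h^t)(1+h^r)}$,

$$\begin{aligned}ds^2={}&-A\,dt^2-2a\sin^2\theta\,(B-A)\,dt\,d\phi+\frac{\Sigma(1+h^r)}{\Delta+h^ra^2\sin^2\theta}dr^2+\Sigma\,d\theta^2\\&+\sin^2\theta\,\big[\Sigma+a^2\sin^2\theta\,(2B-A)\big]d\phi^2,\\ h^{t,r}={}&\sum_{j\ge1}\Big(\epsilon^{t,r}_{2j}+\epsilon^{t,r}_{2j+1}\frac{Mr}{\Sigma}\Big)\Big(\frac{M^2}{\Sigma}\Big)^j.\end{aligned}$$

The JP metric is the case $\epsilon^t_j=\epsilon^r_j=\epsilon_j$.

*The Johannsen metric* [4]. Its inverse is given by

$$\Sigma\,g^{\alpha\beta}\partial_\alpha\partial_\beta=-\frac{[(r^2+a^2)A_1\partial_t+aA_2\partial_\phi]^2}{\Delta}+\frac{[\partial_\phi+a\sin^2\theta\,\partial_t]^2}{\sin^2\theta}+\Delta A_5\partial_r^2+\partial_\theta^2,$$

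with $A_l=1+\sum_{j\ge2}\alpha_{lj}(M/r)^j$. The fourth function of Ref. [4], which is added to $\Sigma$, has been absorbed by redefining $r$ and the $A_l$.

*Vacuum metrics.* These are the reflection-symmetric solutions considered by Ryan [18], with arbitrary multipole moments. In spherical Weyl coordinates,

$$ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\big[e^{2\gamma}(dR^2+R^2d\theta^2)+R^2\sin^2\theta\,d\phi^2\big].$$

Let $\chi$ be the twist potential, and define $\xi$ by $f+{\rm i}\chi=(1-\xi)/(1+\xi)$. Then $\xi$ obeys the Ernst equation $(|\xi|^2-1)\nabla^2\xi=2\bar\xi(\nabla\xi)^2$. It is a power series in $1/R$ that begins with $M/R$, and it fixes the metric and the moments [18,19]. Reflection in the equator conjugates $\xi$. The functions $\omega$ and $\gamma$ follow by integrating in $\theta$ from the axis, where they vanish. With $r=R+M$, the metric has the form (1).

**Lemma 3.** *Within each family, two different metrics with the same mass separate at some order. For the JP and vacuum families, $b=0$.*

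*Proof.* If the spins differ, take $n=1$. Otherwise, for CPR, let $n$ be the first integer for which $\delta\epsilon^t_{n+1}$ or $\delta\epsilon^r_n$ is nonzero. The line element gives (9), with $\mu=-\delta\epsilon^t_{n+1}/2$ and $b=\delta\epsilon^r_n$. For JP, the first differing parameter is $\epsilon_{n+1}$, so $b=0$.

For the Johannsen metric, let $n$ be the first integer for which

$$(\mu,\nu,b)=\big(\delta\alpha_{1,n+1},\ \tfrac12a_*\delta\alpha_{2n},\ -\delta\alpha_{5n}\big)$$

is nonzero. Inverting the metric gives (9) and (10) with these values.

In vacuum, the leading term of $\delta\xi$ is harmonic, because the nonlinear terms of the Ernst equation decay faster. It therefore equals $wP_n(\cos\theta)/R^{n+1}$, with $n\ge1$ and $w\ne0$. By reflection symmetry, $w$ is real for even $n$ and imaginary for odd $n$. To leading order, $\delta f=-2\,{\rm Re}\,\delta\xi$. The relation $\partial_R\omega=\pm f^{-2}\sin\theta\,\partial_\theta\chi$ gives $\delta\omega\propto({\rm Im}\,w)\sin^2\theta\,P_n'(\cos\theta)/R^n$. The equations for $\gamma$ are quadratic in $\nabla\xi$, so $\delta\gamma=O(R^{-n-2})$. Thus (9) holds with $b=0$, and

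$$\mu\propto({\rm Re}\,w)P_n(0),\qquad \nu\propto({\rm Im}\,w)P_n'(0),$$

with nonzero constants of proportionality. Finally, $P_n(0)\neq0$ for even $n$ and $P_n'(0)\ne0$ for odd $n$. ∎

### 3.2 The displacement of the edges

Take two models with the same $M$ and $i$ that satisfy (9), and set $M=1$. Interpolate between them by $t_\alpha=t+\alpha\,\delta t$ and $z_\alpha=z+\alpha\,\delta z$, with $0\le\alpha\le1$. Let $T_\alpha$ and $\Theta_\alpha$ be the corresponding front and edges. Define

$$\tau=\frac{dT_\alpha}{dr}-\frac2r=1+O(x^4).$$

Let $c_\tau$ be the root of $s+2\tau c-3sc^2=0$ near $c_0$, so that $c_\tau=c_0$ at $\tau=1$. For $n\ge2$, put

$$k(y)=\int_0^\infty\frac{(y+l)^2\,dl}{(1+2yl+l^2)^{n/2+1}},\qquad L(c)=k'(sc)-sc(1-c^2)k''(sc).\tag{11}$$

For $n=1$ we have $b=0$, and all terms containing $k$ or $L$ are absent.

**Lemma 4.** *On the two edges, $\partial_\alpha\Theta_\alpha(z)$ equals the value, at the radius of the maximum in (4), of*

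$$\mathcal R_\pm=\delta T+x^{2n-2}\big[G(c_\tau)+xE(c_\tau)\pm xF(c_\tau)+O(x^2)\big].\tag{12}$$

*The bracket depends on the fronts only through $\tau$, and is smooth in $(x,\tau,\alpha)$. Its coefficients are*

$$G=\frac b2k(sc)+\frac{s(1-c^2)}{2c}\big[bk'(sc)-(n+1)\mu\big],\qquad E=\frac{n\nu s(1-c^2)}{c},$$

$$F=\frac{\sqrt{1-c^2}}{c(1+3c^2)}K(c),\qquad K(c)=(n-3c^2)\mu-\tfrac32\,bL(c).\tag{13}$$

*Proof.* **Travel time.** Subtracting the two equations $H(\mathbf r,-\nabla S)=1$ gives

$$[\mathbf o+O(u)]\cdot\nabla\delta S=-\tfrac12b\,u^ny^2+O(u^{n+1}).$$

By Lemma 1, $\delta S$ is smooth in $(u,\mathbf e)$ and vanishes at $(0,\mathbf o)$. Suppose its expansion began with a term of degree less than $n-1$ in $u$. That term would be constant along lines parallel to $\mathbf o$ and would tend to zero at their ends, so it would vanish. The term of degree $n-1$ is obtained by integrating along the same lines. On the disk,

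$$\delta S=x^{2n-2}\big[\tfrac12bk(sc)+O(x^2)\big].\tag{14}$$

**Redshift.** Equations (6), (9) and (10) give

$$\delta W=x^{2n+3}\big[\tfrac12(n+1)\mu-n\nu x+O(x^2)\big],\qquad \delta U=\tfrac12(n+3)\mu\,x^{2n+2}+O(x^{2n+3}).$$

Terms quadratic in the differences are contained in the remainders, since $n\geq1$. By (3) and (14),

$$\delta z=x^{2n+1}\Big[s\sigma\Big(\frac{(n+1)\mu-bk'(sc)}2-n\nu x\Big)+\frac{n+3}2\mu x+O(x^2)\Big].$$

**Variation of the maximum.** At the constrained maximum, $dt_\alpha=p\,dz_\alpha$, with Lagrange multiplier

$$p=\frac{\partial_\phi t_\alpha}{\partial_\phi z_\alpha}=x^{-3}\Big[\frac\sigma c+O(x^2)\Big].$$

This function does not involve the front, because the front is independent of $\phi$. Differentiating the maximum at fixed $z$ gives $\partial_\alpha\Theta_\alpha=\delta t-p\,\delta z$. Therefore

$$\partial_\alpha\Theta_\alpha=\delta T+x^{2n-2}\Big[G(c)+xE(c)-\frac{(n+3)\mu}{2c}\,x\sigma+O(x^2)\Big].\tag{15}$$

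**Position of the maximum.** The point satisfies $\partial_rt_\alpha\,\partial_\phi z_\alpha=\partial_\phi t_\alpha\,\partial_rz_\alpha$. The front enters this equation only through $\partial_rt_\alpha=\tau-sc+O(x^4)$. Using (7), the equation reads

$$s+2\tau c-3sc^2+3x\sigma+O(x^2)=0.$$

At $c=c_\tau$ we have $2\tau-6sc=-s(1+3c^2)/c$. Hence

$$c=c_\tau\pm\frac{3x\,c_\tau\sqrt{1-c_\tau^2}}{s(1+3c_\tau^2)}+O(x^2),\qquad \frac{dc_\tau}{d\tau}=\frac{2c_\tau^2}{s(1+3c_\tau^2)}\ne0.\tag{16}$$

Direct differentiation gives $G'=\frac{s}{2c^2}[(n+1)(1+c^2)\mu-bL]$. Insert (16) in (15). The terms whose sign depends on the edge add up to

$$\pm\frac{x\sqrt{1-c^2}}{2c(1+3c^2)}\big[3(n+1)(1+c^2)\mu-3bL-(n+3)(1+3c^2)\mu\big]=\pm xF.\quad∎$$

The key property of (12) is a parity mismatch. The coronal term $\delta T$ is a smooth function of $x^2$, whereas $E$ and $F$ multiply the odd power $x^{2n-1}$. To exploit this at every order and inclination, we need two inequalities.

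**Lemma 5.** *For all $n\ge2$ and $0<i<\pi/2$, we have $L(c_0)>0$ and $L'(c_0)<0$.*

*Proof.* By its construction in (14), $k$ satisfies $\mathbf o\cdot\nabla(r^{1-n}k)=-r^{-n}y^2$. In terms of $\kappa(\eta)=k(-\eta)$, this is

$$(1-\eta^2)\kappa'=(n-1)\eta\kappa+\eta^2.$$

The Taylor series of $\kappa$ converges for $|\eta|<1$. Its coefficients obey $\kappa_0>0$, $\kappa_1=0$ and

$$(j+1)\kappa_{j+1}=(j+n-2)\kappa_{j-1}+\delta_{j2}\qquad(j\ge1).$$

They are all nonnegative, and $\kappa_3=1/3$. Put $m=\kappa''$. On $[0,1)$, the derivative $m'$ is increasing and $m'\ge2$. Moreover,

$$m(0)=(n-1)k(0)\le(n-1)\int_0^\infty\frac{l\,dl}{(1+l^2)^{(n+1)/2}}=1.$$

Now take $\eta=-sc_0=(\rho-1)/3$. Then

$$0<\eta<\tfrac13,\qquad c_0^2=\frac{\eta}{3\eta+2}<\min\Big(\frac19,\frac\eta2\Big),\qquad s\sigma_0^2=2|c_0|(1+\eta).$$

An integration by parts gives

$$L(c_0)=-\kappa'(\eta)+\eta(1-c_0^2)m(\eta)=\int_0^\eta\zeta\,m'(\zeta)\,d\zeta-\eta c_0^2\,m(\eta).$$

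Because $m'$ is increasing, the integral is at least $\frac\eta2[m(\eta)-m(0)]$. Also $m(\eta)-m(0)\ge2\eta$. Thus

$$L(c_0)\ge\eta\big(\tfrac12-c_0^2\big)\,2\eta-\eta c_0^2\,m(0)\ge\big(\tfrac79-\tfrac12\big)\eta^2>0.$$

Differentiating (11) at fixed $s$ gives

$$L'(c_0)=3sc_0^2\,m(\eta)+s^2c_0\sigma_0^2\,m'(\eta)=sc_0^2\big[3m(\eta)-2(1+\eta)m'(\eta)\big].$$

By convexity, $m(\eta)\le1+\eta m'(\eta)$. The bracket is therefore at most $3-(2-\eta)m'(\eta)<3-\frac{10}3<0$. ∎

## 4. Comparison of Kerr and non-Kerr models

### 4.1 The time-integrated line profile

We first ask what the integrated line measures when the emission is as free as in Section 2.1.

**Proposition 1.** *Suppose that $z(r,\phi)$ is real-analytic over the disk in two models, and that its two ranges have the same end points. Then any line profile produced in the first model by a positive brightness of finite total flux is reproduced exactly in the second by some other brightness.*

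*Proof.* Choose any such brightness in the second model. A nonconstant analytic function has a critical set of measure zero, so the two profiles have densities $\psi$ and $\tilde\psi$. Almost every value in the range is regular, so both densities are positive and finite almost everywhere on it. Multiply the brightness of the second model by $\psi/\tilde\psi$, evaluated at its own redshift $\tilde z(r,\phi)$. The new profile is $\psi$. ∎

The profile then fixes only the two extreme redshifts. No continuous map from an open subset of $\mathbb R^3$ to $\mathbb R^2$ is injective, so these cannot determine even the three parameters $(a_*,\epsilon_3,i)$.

### 4.2 Mass, inclination and spin

**Theorem 1.** *For every metric of the form (1) and every front of the form (2), the edges of one flare determine $i$, $M$ and $a_*$ through*

$$\rho=\frac{3\sqrt{1+6C_0/C_1}-1}{2},\qquad \sin^2i=\frac{\rho^2-1}{3},\qquad M=\frac{C_1}{\rho+2},$$

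$$a_*=\frac{C_3^--C_3^+}{2M}\sqrt{\frac{\rho-1}{2\rho+4}}.\tag{17}$$

*Proof.* The first line is the inverse of (8). For the spin, compare the model with the Schwarzschild model that has the same $M$, $i$ and $T$. Lemma 4 applies with $n=1$, $b=0$ and $\nu=a_*$. Integrate over $\alpha$, use $x=|z|/(s\sigma_0)+O(z^2)$, and restore $M$:

$$\delta\Theta=M\Big[G(c_0)+\frac{F(c_0)}{s\sigma_0}\,z+a_*\frac{\sigma_0}{c_0}\,|z|\Big]+O(z^2).$$

The Schwarzschild model has $C_3^+=C_3^-$ by Lemma 2. Hence $C_3^+-C_3^-=2Ma_*\sigma_0/c_0$. Finally, $\sigma_0/c_0=-\sqrt{(2\rho+4)/(\rho-1)}$. ∎

The spin thus appears as a term $|z|$ in $\Theta$. Neither the corona nor a deformation parameter can produce such a term.

### 4.3 The deformation parameters

We call two flares *distinct* if the difference $\Theta_2-\Theta_1$ of their edges is not constant to all orders at $z=0$. This is a condition on the data. As an illustration, a lamppost in flat space has $T=r+h^2/(2r)+\dots$, so any change of its height $h$ suffices.

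**Theorem 2.** *Consider two models with the same $M$ and $i$, whose metrics separate at order $n$. Their fronts are arbitrary and unrelated.*

*(a) If $\nu\ne0$ or $\mu b=0$, their edges differ. The difference appears in some $C_j^\pm$ with $j\le2n+1$.*

*(b) In every case, the two models cannot have the same edges for both of two distinct flares.*

*Proof.* (a) Suppose that the coefficients agree for $j\le2n+1$, so that $\delta\Theta=O(z^{2n})$ on both sides. By Lemma 4, $\delta\Theta=\int_0^1\mathcal R_\pm\,d\alpha$. Since $\tau=1+O(x^4)$, the Taylor coefficients of $\mathcal R_\pm$ through order $x^{2n-1}$ do not depend on $\alpha$. Also, $x/|z|\to1/(s\sigma_0)$ uniformly in $\alpha$. The first nonzero coefficient among them would therefore be the leading term of $\delta\Theta$, and so they all vanish:

$$\mathcal R_\pm=O(x^{2n}).\tag{18}$$

The function $\delta T$ contributes no odd power of $x$. The coefficient of $x^{2n-1}$ then gives $E(c_0)\pm F(c_0)=0$ for both signs, that is,

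$$\nu=0,\qquad K(c_0)=0.\tag{19}$$

We have $n-3c_0^2>0$, and $L(c_0)>0$ by Lemma 5. If $\mu b=0$, Eq. (19) forces $\mu=b=\nu=0$, which is a contradiction.

(b) Suppose that the edges agree for both flares. Then (18) and (19) hold for each of them. Introduce a second parameter $\beta\in[0,1]$, which interpolates linearly between the fronts of flares 1 and 2.

Within either model, $\partial_\beta\Theta$ equals $T_2-T_1$ evaluated at the maximum. Since the flares are distinct,

$$T_2-T_1={\rm const}+d\,x^{2q}+O(x^{2q+2})$$

for some $q\ge1$ and $d\ne0$. The leading nonconstant term of $\Theta_2-\Theta_1$ is $d\,[z/(s\sigma_0)]^{2q}$, so $q$ and $d$ are the same in the two models. For all $\alpha$ and $\beta$, it follows that

$$\partial_\beta\tau=-qd\,x^{2q+2}+O(x^{2q+4}).\tag{20}$$

Let $x_*(z,\alpha,\beta)$ be the value of $x$ at the maximum. Equality of the edges at $\beta=0$ and at $\beta=1$ gives

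$$0=\int_0^1\!\!\int_0^1\big[\partial_\beta\mathcal R_\pm+\partial_x\mathcal R_\pm\,\partial_\beta x_*\big]_{x=x_*}\,d\alpha\,d\beta.\tag{21}$$

We first bound the second term. The coefficients of $\mathcal R_\pm$ through order $x^{2n-1}$ are affine in $\beta$, so (18) holds for all $\beta$. Thus $\partial_x\mathcal R_\pm=O(x^{2n-1})$. By (16) and (20), the $\beta$-derivative of the azimuth at fixed $x$ is $O(x^{2q+2})$. At the maximum, $\partial_\phi z_\alpha=O(x)$ and $\partial_xz_\alpha\to\pm s\sigma_0\neq0$. Holding $z$ fixed therefore gives $\partial_\beta x_*=O(x^{2q+3})$. The second term of (21) is $O(x^{2n+2q+2})$.

By (12) and (20), the first term is

$$\partial_\beta\mathcal R_\pm=\delta T_2-\delta T_1-qd\,\frac{dc_\tau}{d\tau}\Big|_{\tau=1}x^{2n+2q}\big[G'(c_0)+xE'(c_0)\pm xF'(c_0)+O(x^2)\big].$$

The coefficients of the integrand of (21) through order $x^{2n+2q+1}$ are thus independent of $\alpha$ and $\beta$. As in part (a), they must all vanish. The fronts again contribute no odd power, and $dc_\tau/d\tau\ne0$. Hence $F'(c_0)=0$. Together with (19), this gives $K(c_0)=K'(c_0)=0$, or

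$$\begin{pmatrix}n-3c_0^2&-\frac32L(c_0)\\-6c_0&-\frac32L'(c_0)\end{pmatrix}\begin{pmatrix}\mu\\b\end{pmatrix}=0.$$

For $n\ge2$, the determinant is $-\frac32\big[(n-3c_0^2)L'(c_0)+6c_0L(c_0)\big]$. It is positive by Lemma 5, because $c_0<0$. So $\mu=b=\nu=0$, a contradiction. For $n=1$ we have $b=0$, and part (a) applies. ∎

Theorems 1 and 2, with Lemma 3, give the main result.

**Corollary.** *Let the mass, spin, inclination, fronts and disk brightness all be unknown.*

1. *The edges of one flare determine a JP metric completely, including every $\epsilon_j$.*
2. *The edges of one flare determine a vacuum metric of Section 3.1, and hence all its mass and current multipole moments.*
3. *The edges of two distinct flares determine a CPR metric or a Johannsen metric completely.*

*In particular, within each family, only the Kerr metric can reproduce the corresponding data of a Kerr BH.*

One flare also suffices for the CPR model of Ref. [10], in which only $\epsilon_3^t$ and $\epsilon_3^r$ are free. The first parameter enters as $\mu$ at $n=2$ and the second as $b$ at $n=3$, so $\mu b=0$.

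### 4.4 A non-Kerr example

Consider a JP BH whose only deformation is $\epsilon_3$. By Theorem 1, a Kerr model that matches its edges through $C_3^\pm$ must have the same $M$, $i$ and $a_*$. The two metrics then separate at $n=2$, with $\mu=-\epsilon_3/2$ and $b=\nu=0$. The best choice of Kerr front cancels the term $G$ in (12). The remaining difference is

$$\Theta_{\rm JP}-\Theta_{\rm Kerr}=\epsilon_3M\,\frac{2-3c_0^2}{2|c_0|(1+3c_0^2)\,s^3\sigma_0^2}\,z^3+O(z^4).\tag{22}$$

For $\epsilon_3>0$, the red edge arrives late and the blue edge arrives early. A change of the front moves both edges in the same direction at leading order, so it cannot remove this residual.

At $i=45^\circ$, the formulas give $C_0\approx0.552M$ and $C_1\approx3.58M$. The spin term is $-3.51\,a_*M|z|$, and the residual (22) is $8.1\,\epsilon_3Mz^3$. The reference model of Ref. [9] has $a_*=0.25$ and $\epsilon_3=8$. For it, these two leading terms have magnitudes of about $0.09M$ and $0.06M$ at $|z|=0.1$. Both lie well below the time bin $\Delta t=M$ used there. This is consistent with the finding of Ref. [9] that its late-time data carried almost no information on the spin.

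## 5. Discussion

**The role of the second flare.** For general metrics, the expansion of a single pair of edges is not enough. Start from a Schwarzschild model and add $b\,x^{2n}$ to $g_{rr}$, with $n\ge2$ and $b\neq0$. Choose $\mu$ so that $K(c_0)=0$, and change the front to cancel $G$. Then $\delta\Theta=O(z^{2n})$.

Both metrics are static and spherical, so by Lemma 2 the remaining difference has a single Taylor series for both edges. At each order $n'>n$, a term $x^{2n'+2}$ in $g_{tt}$ and a term $x^{2n'-2}$ in $T$ can cancel the coefficients of $z^{2n'-2}$ and $z^{2n'-1}$. This follows from Lemma 4, because $n'-3c_0^2\ne0$, and it leaves the lower orders unchanged. Borel's lemma then gives a smooth non-Schwarzschild model whose edges agree with the original ones to all orders. Theorem 2(b) shows that any second, distinct flare exposes it. Variability of the corona thus supplies information that one flare lacks.

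**Finite radii.** The condition behind the proofs does not rely on a weak field. Take a smooth point of an edge that is generated in the interior of the disk. Its slope $p=d\Theta/dz$ is the Lagrange multiplier of Lemma 4. The emission point and the front therefore satisfy

$$z(r,\phi)=z,\qquad \partial_\phi S=p\,\partial_\phi z,\qquad T(r)=\Theta(z)-S(r,\phi).$$

The first two equations involve only the trial metric and the inclination. Each edge yields its own $T(r)$, and the two must agree on every ring that contributes to both. This is an exact necessary condition, free of any coronal model, which can be imposed close to the BH, where deformations are largest. We have proved uniqueness only from its large-radius expansion.

**Limitations.** The theorems concern exact data from an unbounded disk. They exclude exact degeneracies, but they do not give an error bar for a finite number of photons, and we do not claim a smaller one than Ref. [9]. High orders will be hard to measure, since the late signal is faint.

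The front must be axisymmetric and must mark a definite end of the illumination. We have neglected the intrinsic line width, higher-order images, returning radiation, and departures from a thin geodesic disk. Uniqueness holds within the stated families. It does not extend to arbitrary changes of the metric in regions that the observed light never crosses.

## 6. Summary and conclusions

Earlier work showed by simulation that reverberation tightens the constraints on one or two deformation parameters when the corona and the emissivity are prescribed. We have proved that the edges of the transfer function determine infinitely many parameters without those prescriptions.

The mass, inclination and spin follow from Eq. (17), so the spin decouples exactly from the deformation parameters. One flare fixes the full JP metric or all vacuum multipole moments. Two distinct flares fix the full CPR or Johannsen metric. Under the same assumptions on the emission, the time-integrated line gives only its two extreme energies. In this setting, the time information is what makes a test of the Kerr metric possible.
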